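\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\xv}{\mathbf{x}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\fv}{\mathbf{f}}
\newcommand{\mv}{\mathbf{m}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{The Minimum Bandwidth Point of Exact Centralized Multi-Node Repair,
with Applications to Secret Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies a storage system in which any $k$ nodes recover a file of
size $\Mc$, and any $t$ failed nodes are rebuilt exactly, at one location, from
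any $d$ other nodes. The minimum bandwidth multi-node repair (MBMR) point of
this model is determined for all parameters and for arbitrary, possibly
nonlinear, codes. For $k>t$, the smallest total download is
$2dt\Mc/(k(2d+t-k))$, and the smallest node size compatible with this download
is $(2d+t-1)\Mc/(k(2d+t-k))$. The first value was known to be optimal only when
$t$ divides $k$ or under an entropy accumulation hypothesis, and the optimality
of the second was open. Both follow from a new file size bound, which is proved
by an induction on $(k,t)$ that resembles the Euclidean algorithm. The entropy
accumulation property turns out to be a consequence of bandwidth optimality.
The bound also yields the whole exact-repair trade-off for $k=t+1$, and the
minimum bandwidth for repairing $t$ shares of a secret sharing scheme at every
privacy threshold.
\end{abstract}

\section{Introduction}

A distributed storage system must replace the content of failed nodes, and the
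network traffic caused by this task is one of its main costs. Dimakis et
al.~\cite{dimakis} found the trade-off between node size and repair bandwidth
for a single failure under \emph{functional} repair, where the new content may
differ from the lost content. Under \emph{exact} repair the lost content itself
must be restored. For a single failure, this stronger requirement costs nothing
at either end of the trade-off~\cite{RSK11,cadambe,YB17}, although it does have
a cost in the interior~\cite{tian433}.

Rawat, Koyluoglu and Vishwanath~\cite{RKV} studied the centralized multi-node
repair (CMR) model, in which $t$ failed nodes are rebuilt together from $d$
helpers. They considered the two extreme points of its trade-off: the minimum
storage (MSMR) point and the minimum bandwidth (MBMR) point. The first is now
known to be achievable with exact repair for all parameters. The second behaves
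differently from its single-failure counterpart, since for $1<t<k$ no linear
exact-repair code reaches the functional-repair MBMR point~\cite{ZW19}. In this
paper we locate the exact-repair MBMR point.

\subsection{Related work}

Minimum bandwidth cooperative regenerating (MBCR) codes belong to a different
model, where the replacement nodes exchange data at a
cost~\cite{KLS11,ShumHu}. Wang and Zhang~\cite{WZ13} constructed exact-repair
MBCR codes for all parameters. It is observed in~\cite{RKV} that, in the CMR
model, these codes have node size and total download
\begin{equation}\label{eq:point}
\alpha^*=\frac{(2d+t-1)\Mc}{k(2d+t-k)},\qquad
\gamma^*=\frac{2dt\Mc}{k(2d+t-k)}.
\end{equation}
The converse bounds for cooperative repair do not carry over, because a repair
center moves data between the new nodes for free. The cut-set bound for the CMR
model shows that $\gamma^*$ is optimal when $t\mid k$. For $t\nmid k$,
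\cite[Theorem~3]{RKV} asserts optimality among codes whose download equals the
entropy of $t$ nodes and which satisfy a hypothesis on the entropy of
$k\bmod t$ nodes. Whether $\alpha^*$ can be lowered is asked
in~\cite[Remark~4]{RKV}, and is left open there even for $t\mid k$.

Zorgui and Wang~\cite{ZW19} determined the functional-repair trade-off. Besides
the impossibility result quoted above, they showed that~\eqref{eq:point} lies
on that trade-off when $k\equiv1\pmod t$, which leaves room for exact-repair
codes with more storage and less bandwidth. They posed two problems: to extend
their impossibility result to nonlinear codes, and to find the storage and
bandwidth of an exact minimum bandwidth code. In further work they constructed
interior points~\cite{ZW18} and gave an outer bound for linear
codes~\cite{ZWouter}.

At the MSMR point, exact repair was achieved asymptotically by Cadambe et
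al.~\cite{cadambe} and by explicit codes by Ye and Barg~\cite{YB17}. For $t=1$
and $d=k$, Tian~\cite{tian26} recently determined the entire exact-repair
trade-off. Secrecy against an observer of some of the nodes was studied for
single failures in~\cite{PRR11} and for cooperative repair in~\cite{KRV14}, and
secret sharing schemes with centralized repair of shares were constructed
in~\cite{RKV}.

\subsection{Contributions}

Our converse results hold for nonlinear codes and allow the helpers to send
unequal amounts of data.
\begin{itemize}
\item We prove that every exact-repair code with $k\ge t$, node size $\alpha$
and total download $\gamma$ satisfies
\[
\Mc\le j\alpha+\frac{(k-j)(2d+t-k-j)}{2dt}\,\gamma,
\qquad j=0,1,\ldots,k-t
\]
(Theorem~\ref{thm:bound}). The cut-set argument gives these inequalities when
$t\mid k-j$. We remove the divisibility condition.
\item We deduce the main result: \emph{for all $k>t$, the exact-repair MBMR
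point is $(\alpha^*,\gamma^*)$} (Theorem~\ref{thm:mbmr}). This removes both
restrictions from~\cite[Theorem~3]{RKV}, answers the question
of~\cite[Remark~4]{RKV}, and solves the two problems of~\cite{ZW19}.
\item We show that every code with download $\gamma^*$ accumulates entropy, on
average over sets of nodes, exactly as the MBCR codes do
(Theorem~\ref{thm:rigid}). We also obtain the whole exact-repair trade-off for
$k=t+1$ (Corollary~\ref{cor:tplus1}).
\item We determine the minimum bandwidth for repairing $t$ shares of a secret
sharing scheme, for all parameters (Theorem~\ref{thm:secret}).
\end{itemize}
The new content lies in the converses. The codes that meet them are taken from
the literature and are credited where they appear. We do not determine the
interior of the trade-off for $k\ge t+2$.

\section{Centralized multi-node repair model}\label{sec:model}

Fix integers $t\ge1$, $1\le k\le d$ and $n\ge d+t$. Entropies are measured in
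symbols of a finite field $\F$. A uniformly distributed file $\fv$ with
$H(\fv)=\Mc>0$ is stored on $n$ nodes. Node $i$ holds a function $\xv_i$ of
$\fv$ with $H(\xv_i)\le\alpha$, and we write $\xv_J=(\xv_i)_{i\in J}$. An
\emph{exact-repair code} has the following two properties.
\begin{itemize}
\item \emph{Reconstruction:} $\xv_K$ determines $\fv$ whenever $|K|=k$.
\item \emph{Repair:} for all disjoint sets of nodes $E$ and $D$ with $|E|=t$
and $|D|=d$, each helper $i\in D$ sends a function of $\xv_i$, which may depend
on $E$ and $D$. These $d$ messages determine $\xv_E$, and their entropies add
up to at most $\gamma$.
\end{itemize}
We put $\beta=\gamma/d$. In all the constructions below every helper sends
exactly $\beta$ symbols, so the results also hold in the equal-download model
of~\cite{RKV}.

Let $\Rc$ be the closure of the set of pairs $(\alpha/\Mc,\gamma/\Mc)$ for
which an exact-repair code exists. The \emph{exact-repair MBMR point} is
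obtained by first minimizing $\gamma/\Mc$ over $\Rc$, and then minimizing
$\alpha/\Mc$ among the minimizers.

We use one external result.

\begin{proposition}[Ye and Barg~\cite{YB17}]\label{prop:YB}
For all $n,k,d,t$ as above and every sufficiently large finite field, there is
a linear $(n,k)$ MDS array code, so that $\Mc=k\alpha$, in which any $t$ nodes
are repaired exactly by downloading $t\alpha/(d-k+t)$ symbols from each of any
$d$ other nodes.
\end{proposition}

\section{A file size bound for exact repair}\label{sec:bound}

The cut-set argument adds $t$ nodes at a time, and so it loses information when
$t\nmid k$. We recover the loss by revealing $b=k\bmod t$ of the \emph{failed}
nodes. What remains is a repair problem with $t-b$ failures, to which the bound
can be applied inductively. We first define a class of objects that is closed
under this operation.

\subsection{Symmetric configurations}

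A \emph{polymatroid} is a monotone submodular set function $H$ with
$H(\emptyset)=0$. We define $H(\cdot|\cdot)$ and $I(\cdot;\cdot|\cdot)$ by the
usual formulas, and say that $V$ \emph{determines} $U$ if $H(U|V)=0$. The chain
rule and the basic Shannon inequalities hold for polymatroids, and we need
nothing else.

For a set $N$ of size $d+t$, let $\Omega_N$ consist of the symbols $\xv_i$ for
$i\in N$, and the symbols $\sv_{i,E}$ for $E\subset N$, $|E|=t$,
$i\in N\setminus E$. A permutation of $N$ acts on $\Omega_N$ through the
indices.

\begin{definition}\label{def:config}
Let $d,t\ge1$. A \emph{$(d,t)$-configuration} is a polymatroid $H$ on
$\Omega_N$, where $|N|=d+t$, which is invariant under all permutations of $N$
and in which $\xv_i$ determines $\sv_{i,E}$ for all $i$ and $E$.
\end{definition}

The definition does not require the messages to repair anything. Fix a $t$-set
$E\subset N$, put $D=N\setminus E$, and write $\sv_J=(\sv_{i,E})_{i\in J}$ for
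$J\subseteq D$. Define
\[
h(j)=H(\xv_J)\ \ (J\subseteq N,\ |J|=j),\qquad
\sigma=\frac{H(\sv_D)}{d},\qquad
\rho=H(\xv_E|\sv_D),\qquad
L=H(\xv_E,\sv_D)=\rho+d\sigma .
\]
By invariance these numbers do not depend on the sets chosen. By invariance and
submodularity, $h$ is concave, and $H(\sv_J)$ is a concave function of $|J|$.
Hence
\begin{equation}\label{eq:han}
H(\sv_J)\ge|J|\,\sigma\qquad\text{for all }J\subseteq D.
\end{equation}
We compare $h$ with the quadratic
\begin{equation}\label{eq:phi}
\varphi(j)=\frac jt\Big(\rho+\frac{2d+t-j}{2}\,\sigma\Big)
=\frac jt\Big(L-\frac{j-t}{2}\,\sigma\Big),
\end{equation}
and we put $p(j)=h(j)-\varphi(j)$. Note that
\begin{equation}\label{eq:phifacts}
\varphi(0)=0,\qquad\varphi(t)=L,\qquad\varphi(j+t)-\varphi(j)=L-j\sigma .
\end{equation}

A code gives a configuration by averaging, a standard device for regenerating
codes (see~\cite{tian433}). Choose any set $N$ of $d+t$ nodes, and let
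$\sv_{i,E}$ be the message of node $i$ when $E$ is repaired from
$N\setminus E$. For $U\subseteq\Omega_N$, let $H(U)$ be the average of the
Shannon entropy of $\pi U$ over all permutations $\pi$ of $N$. This is a
$(d,t)$-configuration, and
\begin{equation}\label{eq:code}
\rho=0,\qquad\sigma\le\beta,\qquad h(j)\le j\alpha,\qquad h(k)=\Mc .
\end{equation}

There are two ways to derive a smaller configuration from a given one.
\begin{itemize}
\item \emph{Revealing helpers.} Let $J\subset N$ with $|J|=j<d$. The
restriction of $H(\cdot|\xv_J)$ to $\Omega_{N\setminus J}$ is a
$(d-j,t)$-configuration. This is the usual shortening of a code.
\item \emph{Revealing failed nodes.} Let $A\subset N$ with $|A|=b<t$, and let
$N'\subseteq N\setminus A$ have size $d'+t-b$, where $1\le d'\le d$. For
$E'\subset N'$ of size $t-b$, let $\sv_{i,E'\cup A}$ play the role of
$\sv_{i,E'}$. Then $H(\cdot|\xv_A)$ is a $(d',t-b)$-configuration on
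$\Omega_{N'}$.
\end{itemize}
In both cases, invariance holds because a permutation of the remaining nodes
extends to a permutation of $N$ that fixes all other nodes. Primes will mark
the quantities that belong to a derived configuration.

\subsection{The bound}

We begin with the cut-set step of~\cite{dimakis,RKV}, in the present notation.

\begin{lemma}\label{lem:cut}
In a $(d,t)$-configuration, $p(j+t)\le p(j)$ for $0\le j\le d$. In particular,
$p(t)\le p(0)=0$.
\end{lemma}

\begin{proof}
Take $J\subseteq D$ with $|J|=j$. Since $\xv_J$ determines $\sv_J$,
\[
h(j+t)-h(j)=H(\xv_E|\xv_J)\le H(\xv_E|\sv_J)\le H(\xv_E,\sv_D)-H(\sv_J)
\le L-j\sigma,
\]
where the last step is~\eqref{eq:han}. The right side equals
$\varphi(j+t)-\varphi(j)$.
\end{proof}

The next lemma is the main step of the paper.

\begin{lemma}\label{lem:main}
In a $(d,t)$-configuration, $p(k)\le0$ for every integer $k$ with
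$t\le k\le d$.
\end{lemma}

\begin{proof}
We use induction on $k$, simultaneously for all $d$ and $t$. The case $k=t$,
which includes $k=1$, is contained in Lemma~\ref{lem:cut}. If $k\ge2t$, then
$p(k)\le p(k-t)\le0$ by Lemma~\ref{lem:cut} and the induction hypothesis.

It remains to treat $k=t+b$ with $0<b<t$. Choose $A\subset E$ with $|A|=b$ and
$T\subset D$ with $|T|=t$. Reveal the failed nodes $A$ and keep the nodes
$N'=(E\setminus A)\cup T$. This gives a $(d',t')$-configuration with $d'=t$ and
$t'=t-b$, in which
\begin{equation}\label{eq:hprime}
h'(i)=h(b+i)-h(b),\qquad0\le i\le t.
\end{equation}
Its other parameters satisfy
\begin{align}
L'&=H(\xv_E,\sv_T)-h(b)\le L-h(b),\label{eq:Lprime}\\
t\sigma'&=H(\sv_T)-I(\sv_T;\xv_A)\ge t\sigma-I(\xv_T;\xv_A)
=t\sigma-h(t)-h(b)+h(k).\label{eq:sprime}
\end{align}
In~\eqref{eq:sprime} we used~\eqref{eq:han} and the fact that $\xv_T$
determines $\sv_T$.

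Since $t'\le t\le d'$ and $t<k$, the induction hypothesis gives
$h'(t)\le\varphi'(t)=\frac{t}{t-b}\big(L'-\frac b2\sigma'\big)$. Therefore
\begin{equation}\label{eq:chain}
(t-b)\big(h(k)-h(b)\big)\le tL'-\frac b2\,t\sigma'
\le t\big(L-h(b)\big)-\frac b2\big(t\sigma-h(t)-h(b)+h(k)\big).
\end{equation}
If $h$ is replaced by $\varphi$, the two outer members of~\eqref{eq:chain} both
become $(t-b)(L-b\sigma)$. This follows from~\eqref{eq:phifacts} and
$t\varphi(b)=bL+b(t-b)\sigma/2$. Subtracting this identity
from~\eqref{eq:chain}, we get
\[
(t-b)\big(p(k)-p(b)\big)\le-t\,p(b)+\frac b2\big(p(t)+p(b)-p(k)\big),
\]
that is, $(2t-b)p(k)+b\,p(b)\le b\,p(t)$. Lemma~\ref{lem:cut} gives
$p(k)\le p(b)$ and $p(t)\le0$. Hence
\begin{equation}\label{eq:key}
2t\,p(k)\le(2t-b)\,p(k)+b\,p(b)\le b\,p(t)\le0.\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{lem:short}
In a $(d,t)$-configuration, $p(k)\le p(j)$ whenever $j\ge0$ and
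$j+t\le k\le d$.
\end{lemma}

\begin{proof}
Reveal a set $J\subset D$ of $j$ helpers. As $\xv_J$ determines $\sv_J$, we
have
\[
\rho'=H(\xv_E|\sv_{D\setminus J},\xv_J)\le\rho,\qquad
(d-j)\sigma'=H(\sv_{D\setminus J}|\xv_J)\le H(\sv_D)-H(\sv_J)\le(d-j)\sigma .
\]
Since $t\le k-j\le d-j$, Lemma~\ref{lem:main} applies to the derived
configuration and gives
\[
h(k)-h(j)=h'(k-j)\le\frac{k-j}{t}\Big(\rho'+\frac{2d+t-k-j}{2}\,\sigma'\Big)
\le\frac{k-j}{t}\Big(\rho+\frac{2d+t-k-j}{2}\,\sigma\Big).
\]
The last expression is $\varphi(k)-\varphi(j)$.
\end{proof}

\begin{theorem}\label{thm:bound}
Every exact-repair code with $k\ge t$ satisfies
\begin{equation}\label{eq:bound}
\Mc\le j\alpha+\frac{(k-j)(2d+t-k-j)}{2t}\,\beta,\qquad j=0,1,\ldots,k-t.
\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:short} to a configuration of the code and
use~\eqref{eq:code}.
\end{proof}

\begin{remark}\label{rem:hyp}
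Let $b=k\bmod t$ be nonzero. Iterating Lemma~\ref{lem:cut} gives
$p(k)\le p(b)$, so the case $j=0$ of~\eqref{eq:bound} would follow from
\[
h(b)\le\frac{b(2d+t-b)}{2t}\,\beta .
\]
This is the threshold in the entropy accumulation hypothesis of~\cite{RKV}. The
hypothesis is printed there as a lower bound, but the cut-set argument needs
the upper bound. The upper bound is false for general codes: replication, with
each helper sending a fraction $1/d$ of the file, has $h(b)=d\beta$.
Inequality~\eqref{eq:key} explains why such codes do no better. An excess
$p(b)>0$ forces a deficit $p(t+b)\le-\frac{b}{2t-b}\,p(b)$ whenever
$t+b\le d$.
\end{remark}

\section{MBMR codes}\label{sec:mbmr}

\subsection{Repair bandwidth and storage bounds}

\begin{proposition}\label{prop:conv}
Let $k>t$. Every point $(\alpha/\Mc,\gamma/\Mc)$ of $\Rc$ satisfies
\begin{equation}\label{eq:conv}
\gamma\ge\gamma^*
\qquad\text{and}\qquad
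\alpha\ge\alpha^*-\frac{(k-1)(2d+t-k-1)}{2dt}\,(\gamma-\gamma^*).
\end{equation}
\end{proposition}

\begin{proof}
The inequalities~\eqref{eq:bound} pass to the closure. The case $j=0$ is the
first claim. The case $j=1$, which is available because $k>t$, is the second
claim, since
\[
k(2d+t-k)-(k-1)(2d+t-k-1)=2d+t-1.\qedhere
\]
\end{proof}

\subsection{Construction and the characterization of the MBMR point}
\label{sec:constr}

For completeness we describe the code of Wang and Zhang~\cite{WZ13}, used for
centralized repair as in~\cite{RKV}. Let $u_1,\ldots,u_n\in\F$ be distinct. Let
$\Pc$ be the space of polynomials $F(X,Y)$ with $\deg_XF<d$ and $\deg_YF<d+t$.
For $0\le j\le d$, let $\Pc_j\subseteq\Pc$ be spanned by the monomials
$X^aY^c\in\Pc$ with $\min(a,c)<j$. Then
\[
\dim\Pc_j=d(d+t)-(d-j)(d+t-j)=j(2d+t-j).
\]
For a set $J$ of nodes, define the linear map $\Lambda_J$ on $\Pc$ by
$\Lambda_JF=\big(F(u_i,Y),F(X,u_i)\big)_{i\in J}$.

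\begin{lemma}\label{lem:poly}
If $|J|=j\le d$, then $\Lambda_J$ maps $\Pc_j$ bijectively onto
$\Lambda_J(\Pc)$.
\end{lemma}

\begin{proof}
The kernel of $\Lambda_J$ consists of the multiples of
$\prod_{i\in J}(X-u_i)(Y-u_i)$ in $\Pc$. It has dimension $(d-j)(d+t-j)$, so
$\Lambda_J$ has rank $\dim\Pc_j$. The lexicographically leading monomial of a
nonzero element of the kernel is divisible by $X^jY^j$. Hence the kernel meets
$\Pc_j$ only in $0$.
\end{proof}

The file is a polynomial $F\in\Pc_k$, and node $i$ stores $\Lambda_{\{i\}}F$.
By Lemma~\ref{lem:poly}, a node stores $2d+t-1$ symbols and any $k$ nodes
determine $F$. To repair $E$, helper $i\in D$ sends the $2t$ symbols
$F(u_i,u_e)$ and $F(u_e,u_i)$ for $e\in E$. The center first interpolates each
$F(X,u_e)$ from its $d$ values at $u_i$, $i\in D$. It then knows each
$F(u_e,Y)$ at the $d+t$ points $u_i$, $i\in D\cup E$, and interpolates it as
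well. The parameters are therefore
\begin{equation}\label{eq:WZ}
\Mc=k(2d+t-k),\qquad\alpha=2d+t-1,\qquad\gamma=2dt.
\end{equation}

When $k\le t$ it is better to download the whole file (see~\cite{ZW19}). Store
$d$ independent $(n,k)$ Reed--Solomon codewords, indexed by $\mathbb Z_d$, with
one symbol of each codeword on each node. In a repair, index the helpers by
$\mathbb Z_d$ too, and let helper $i$ send its symbols of the codewords
$i,i+1,\ldots,i+k-1$. The center receives $k$ symbols of every codeword. This
is an MDS array code with
\begin{equation}\label{eq:RS}
\gamma=\Mc=k\alpha .
\end{equation}

\begin{theorem}\label{thm:mbmr}
For all $t\ge1$, $1\le k\le d$ and $n\ge d+t$, the exact-repair MBMR point is
\[
(\alpha_{MBMR},\gamma_{MBMR})=
\begin{cases}
\left(\dfrac{(2d+t-1)\Mc}{k(2d+t-k)},\ \dfrac{2dt\Mc}{k(2d+t-k)}\right),
& k>t,\\[3mm]
\left(\dfrac{\Mc}{k},\ \Mc\right), & k\le t.
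\end{cases}
\]
It is attained by a linear code over every field with at least $n$ elements.
\end{theorem}

\begin{proof}
For $k>t$, combine Proposition~\ref{prop:conv} with~\eqref{eq:WZ}. For
$k\le t$, the repaired nodes determine the file, so $\gamma\ge\Mc$.
Reconstruction gives $k\alpha\ge\Mc$, and~\eqref{eq:RS} meets both bounds.
\end{proof}

\begin{remark}
Let $1<t<k$ and write $k=at+b$ with $0\le b<t$. The functional-repair MBMR
point has $\Mc/\beta=\sum_{0\le i<k/t}(d-it)$, and it has $\alpha=d\beta/t$
when $b=0$~\cite{ZW19}. If $b>0$, this value of $\Mc/\beta$ exceeds the
exact-repair optimum $k(2d+t-k)/(2t)$ by
\[
\frac{(t-b)\big(2(d-at)-b\big)}{2t}>0.
\]
If $b=0$, the two bandwidths agree, but exact repair needs $(t-1)\beta/(2t)$
more storage per node. Thus the functional-repair MBMR point lies outside $\Rc$
for all $1<t<k$. This extends the impossibility result of~\cite{ZW19} to
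nonlinear codes and to limits of codes. For example, when $(k,d,t)=(3,3,2)$,
the minimum download is $3\Mc/4$ for functional repair and $4\Mc/5$ for exact
repair.
\end{remark}

\begin{corollary}\label{cor:tplus1}
For $k=t+1$, the region $\Rc$ is given by
\[
\Mc\le(t+1)\alpha,\qquad
\Mc\le\alpha+(d-1)\beta,\qquad
\Mc\le\frac{(t+1)(2d-1)}{2t}\,\beta .
\]
\end{corollary}

\begin{proof}
The first inequality follows from reconstruction, and the other two
are~\eqref{eq:bound} with $j=1$ and $j=0$. The region they define has two
corners. They are attained, over a common field, by Proposition~\ref{prop:YB}
and by~\eqref{eq:WZ}. Space sharing gives the segment between them.
\end{proof}

\subsection{Entropy accumulation at the MBMR point}

We now study equality in Lemma~\ref{lem:main}. The first step shows that a
tight cut-set inequality forces the earlier ones to be tight.

\begin{lemma}\label{lem:tight}
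Suppose that a $(d,t)$-configuration has $p(t)=0$, and that $p(j+t)=p(j)$ for
some $1\le j<d$. Then $p(i+t)=p(i)$ for all $0\le i\le j$.
\end{lemma}

\begin{proof}
The equality $p(t)=0$ says that $h(t)=L$, so $\xv_E$ determines $\sv_D$. For
$B\subseteq D$ with $|B|=i$, put $c(i)=I(\xv_E;\xv_B)$.
By~\eqref{eq:phifacts},
\[
c(i)=h(t)+h(i)-h(i+t)=i\sigma+p(i)-p(i+t).
\]
Take $J\subset D$ with $|J|=j$, and take $m\in D\setminus J$. By subadditivity
and invariance,
\[
j\sigma=c(j)\ge I(\sv_D;\xv_J)=d\sigma-H(\sv_{D\setminus J}|\xv_J)
\ge d\sigma-(d-j)H(\sv_{m,E}|\xv_J).
\]
Hence $H(\sv_{m,E}|\xv_J)\ge\sigma$. Now let $B\subset J$ with $|B|=i<j$. Each
of $\xv_E$ and $\xv_m$ determines $\sv_{m,E}$, so
\[
c(i+1)-c(i)=I(\xv_E;\xv_m|\xv_B)\ge H(\sv_{m,E}|\xv_B)
\ge H(\sv_{m,E}|\xv_J)\ge\sigma .
\]
Thus $p(i)-p(i+t)=c(i)-i\sigma$ is nondecreasing for $0\le i\le j$. It vanishes
at both ends of this range, and therefore throughout.
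\end{proof}

\begin{lemma}\label{lem:rigid}
If a $(d,t)$-configuration has $p(k)=0$ for some $t<k\le d$, then $p(j)=0$ for
all $0\le j\le k$.
\end{lemma}

\begin{proof}
We again use induction on $k$, for all $d$ and $t$.

Suppose first that $k\ge2t$, which includes the smallest case $k=2$.
Lemma~\ref{lem:short} gives $p(j)\ge0$ for $0\le j\le k-t$, and
Lemma~\ref{lem:main} gives $p(j)\le0$ for $t\le j\le k$. In particular,
$p(t)=p(k-t)=0$. Lemma~\ref{lem:tight} with $j=k-t$ then yields
$0\le p(i)=p(i+t)\le0$ for $0\le i\le k-t$. The indices $i$ and $i+t$ cover
$0,\ldots,k$.

Now suppose that $k=t+b$ with $0<b<t$. Equality holds
throughout~\eqref{eq:key}. Consequently $p(b)=p(t)=0$, and equality holds
throughout~\eqref{eq:chain}. The derived configuration in the proof of
Lemma~\ref{lem:main} therefore has $p'(t)=0$. Since $t'<t\le d'$ and $t<k$, the
induction hypothesis gives $h'(i)=\varphi'(i)$ for $0\le i\le t$.
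By~\eqref{eq:hprime}, $p$ agrees on $\{b,\ldots,k\}$ with a polynomial of
degree at most two. This polynomial vanishes at the three distinct points $b$,
$t$ and $k$, so $p=0$ on $\{b,\ldots,k\}$. Finally, Lemma~\ref{lem:tight} with
$j=b$ gives $p(i)=p(i+t)=0$ for $0\le i\le b$.
\end{proof}

\begin{theorem}\label{thm:rigid}
Let $k>t$, and consider an exact-repair code with $\gamma=\gamma^*$ and any
node size. For every set $N$ of $d+t$ nodes and every $0\le j\le k$, the
average entropy of a $j$-subset of $N$ is
\[
\frac{j(2d+t-j)}{2t}\,\beta .
\]
Moreover, every set of $t$ nodes has entropy exactly $\gamma$.
\end{theorem}

\begin{proof}
In the configuration of $N$, Lemma~\ref{lem:main} and~\eqref{eq:code} give
\[
\Mc=h(k)\le\varphi(k)=\frac{k(2d+t-k)}{2t}\,\sigma
\le\frac{k(2d+t-k)}{2t}\,\beta=\Mc .
\]
Hence $\sigma=\beta$ and $p(k)=0$, and Lemma~\ref{lem:rigid} proves the first
claim. For $j=t$ the average equals $\gamma$. By the repair property, no set of
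$t$ nodes has entropy above $\gamma$, so every $t$-subset of $N$ has entropy
$\gamma$. As $N$ is arbitrary, the second claim follows.
\end{proof}

Thus both conditions imposed in~\cite{RKV}, on the entropy of $t$ nodes and on
the (average) entropy of $k\bmod t$ nodes, hold with equality in every code of
minimum bandwidth.

\section{Applications to repair efficient secret sharing schemes}
\label{sec:secret}

Let $0\le z<k$, and let $\mv$ be a uniformly distributed secret with
$H(\mv)=\Mc^s>0$. A \emph{$z$-secure scheme} is a randomized encoding of $\mv$
into shares $\xv_1,\ldots,\xv_n$ such that any $k$ shares determine $\mv$, any
$z$ shares are independent of $\mv$, and the repair property of
Section~\ref{sec:model} holds. The shares may be of any size. Schemes of this
kind with $k=z+t$ were constructed in~\cite{RKV}.

The next theorem gives the minimum repair bandwidth for all parameters. Its
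first case rests on Lemma~\ref{lem:short}, and goes beyond the cut-set bound
when $t\nmid k-z$. The other two converses are elementary and complete the
picture.

\begin{theorem}\label{thm:secret}
The minimum of $\gamma/\Mc^s$ over all $z$-secure schemes equals
\[
\begin{cases}
\dfrac{2dt}{(k-z)(2d+t-k-z)}, & t\le k\text{ and }z\le k-t,\\[3mm]
\dfrac{dt}{(k-z)(d-k+t)}, & t\le k\text{ and }z>k-t,\\[3mm]
\dfrac{k}{k-z}, & t>k.
\end{cases}
\]
\end{theorem}

\begin{proof}
\emph{Converse.} Form a configuration from $d+t$ shares as in
Section~\ref{sec:bound}. It has $\rho=0$ and $\sigma\le\beta$. If $Z\subset K$,
$|Z|=z$ and $|K|=k$, then the Shannon entropies of the scheme satisfy
$\Mc^s=H(\mv|\xv_Z)\le H(\xv_K|\xv_Z)$. Averaging gives
\[
\Mc^s\le h(k)-h(z).
\]
In the first case, apply Lemma~\ref{lem:short} with $j=z$. In the second case,
concavity of $h$ and Lemma~\ref{lem:cut} give
\[
\frac{h(k)-h(z)}{k-z}\le\frac{h(k)-h(k-t)}{t}\le\frac{(d-k+t)\beta}{t}.
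\]
In the third case, concavity and monotonicity give
\[
\frac{h(k)-h(z)}{k-z}\le\frac{h(k)}{k}\le\frac{h(t)}{k}\le\frac{\gamma}{k}.
\]

\emph{Achievability.} In the first case we randomize the code of
Section~\ref{sec:constr}, following~\cite{KRV14}. Write $F=F_0+F_1$. Here $F_0$
is uniform in $\Pc_z$ and independent of the secret, while the secret forms the
coefficients of $F_1$ on the monomials of $\Pc_k$ that are not in $\Pc_z$. If
$|Z|=z$, then Lemma~\ref{lem:poly} shows that $\Lambda_ZF$ is uniform on
$\Lambda_Z(\Pc)$ for every value of $F_1$. The scheme is therefore $z$-secure.
It has $\gamma=2dt$ and
\[
\Mc^s=\dim\Pc_k-\dim\Pc_z=(k-z)(2d+t-k-z).
\]

In the other two cases we use the puncturing idea of~\cite{RKV}. Take a linear
MDS array code of length $n+k-z$ and dimension $k$: that of
Proposition~\ref{prop:YB} in the second case, and that of~\eqref{eq:RS} in the
third. Place the secret in $k-z$ nodes and independent uniform symbols in $z$
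further nodes. Encode, and then delete the nodes that hold the secret. Any $z$
of the remaining $n$ nodes form an information set together with the deleted
ones, so they are independent of the secret. Reconstruction and repair are
inherited from the code. We have $\Mc^s=(k-z)\alpha$, while $\gamma$ equals
$dt\alpha/(d-k+t)$ in the second case and $k\alpha$ in the third.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dimakis}
A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and K.~Ramchandran,
``Network coding for distributed storage systems,''
\emph{IEEE Trans. Inf. Theory}, vol.~56, no.~9, 2010.

\bibitem{RSK11}
K.~V. Rashmi, N.~B. Shah, and P.~V. Kumar,
``Optimal exact-regenerating codes for distributed storage at the MSR and MBR
points via a product-matrix construction,''
\emph{IEEE Trans. Inf. Theory}, vol.~57, no.~8, 2011.

\bibitem{cadambe}
V.~R. Cadambe, S.~A. Jafar, H.~Maleki, K.~Ramchandran, and C.~Suh,
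``Asymptotic interference alignment for optimal repair of MDS codes in
distributed storage,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~5, 2013.

\bibitem{YB17}
M.~Ye and A.~Barg,
``Explicit constructions of high-rate MDS array codes with optimal repair
bandwidth,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~4, 2017;
arXiv:1604.00454.

\bibitem{tian433}
C.~Tian,
``Characterizing the rate region of the $(4,3,3)$ exact-repair regenerating
codes,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~32, no.~5, 2014.

\bibitem{RKV}
A.~S. Rawat, O.~O. Koyluoglu, and S.~Vishwanath,
``Centralized repair of multiple node failures with applications to
communication efficient secret sharing,'' arXiv:1603.04822, 2016.

\bibitem{ZW19}
M.~Zorgui and Z.~Wang,
``Centralized multi-node repair regenerating codes,''
\emph{IEEE Trans. Inf. Theory}, vol.~65, no.~7, 2019; arXiv:1706.05431.

\bibitem{KLS11}
A.-M. Kermarrec, N.~Le~Scouarnec, and G.~Straub,
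``Repairing multiple failures with coordinated and adaptive regenerating
codes,'' in \emph{Proc. Int. Symp. Network Coding}, 2011.

\bibitem{ShumHu}
K.~W. Shum and Y.~Hu, ``Cooperative regenerating codes,''
\emph{IEEE Trans. Inf. Theory}, vol.~59, no.~11, 2013.

\bibitem{WZ13}
A.~Wang and Z.~Zhang,
``Exact cooperative regenerating codes with minimum-repair-bandwidth for
distributed storage,'' in \emph{Proc. IEEE INFOCOM}, 2013; arXiv:1207.0879.

\bibitem{ZW18}
M.~Zorgui and Z.~Wang,
``On the achievability region of regenerating codes for multiple erasures,''
arXiv:1802.00104, 2018.

\bibitem{ZWouter}
M.~Zorgui and Z.~Wang,
``An outer bound for linear multi-node exact repair regenerating codes,''
available at \texttt{faculty.sites.uci.edu/zhiying}.

\bibitem{tian26}
C.~Tian,
``Exact storage--repair-bandwidth tradeoff for $(n,k,d=k)$ exact-repair
regenerating codes,'' arXiv:2611.40189, 2026.

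\bibitem{PRR11}
S.~Pawar, S.~El~Rouayheb, and K.~Ramchandran,
``Securing dynamic distributed storage systems against eavesdropping and
adversarial attacks,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~10, 2011;
arXiv:1009.2556.

\bibitem{KRV14}
O.~O. Koyluoglu, A.~S. Rawat, and S.~Vishwanath,
``Secure cooperative regenerating codes for distributed storage systems,''
\emph{IEEE Trans. Inf. Theory}, vol.~60, no.~9, 2014; arXiv:1210.3664.

\end{thebibliography}

\end{document}
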